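\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,bm}

\begin{document}

\title{Low-energy sum rules and large-$N_c$ consistency conditions
at order $1/N_c^2$ and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ratios of axial vector couplings, and of isovector magnetic couplings, of
ground-state baryons take their large-$N_c$ values up to $1/N_c^2$ terms,
whose coefficients the known consistency conditions leave free. We fix these
coefficients by solving the Adler-Weisberger and Cabibbo-Radicati sum rules
for polarized baryons of any spin. For each current, two sum rules on a
nucleon target determine all ratios in the $I=J$ tower with an error of order
$1/N_c^4$. The same two numbers govern baryons with one strange or heavy
quark. Their elimination gives a parameter-free relation, with a relative
error $1/N_c^3$, among five couplings of states which exist at $N_c=3$. The
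terms enhanced by light pions are obtained in closed form. They show that the
$1/N_c^2$ law for $g_A^*/g_A$ holds down to $m_\pi\sim N_c^{-1/2}$ and fails
below this scale.
\end{abstract}

\maketitle

\section{Introduction}
\label{se:intro}

In QCD with a large number of colors \cite{Witten} the nucleon and the
$\Delta$ are the lowest members of a tower of states with $I=J$, whose pion
couplings stand in fixed ratios \cite{GS,DM}. Dashen and Manohar showed that
these ratios have no $1/N_c$ correction \cite{DM}. Broniowski \cite{WB}
derived this from the Adler-Weisberger (AW) sum rule \cite{AW}, and obtained
the corresponding statement for isovector magnetic couplings from the
Cabibbo-Radicati (CR) sum rule \cite{CR}. The higher orders were then
classified with the operator expansion \cite{DJM1,DJM2,CGO,LMR,JM,LM}. Two new
operators appear at relative order $1/N_c^2$. Their coefficients are unknown,
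so at this order the expansion predicts neither of the two ratios in the
$N$-$\Delta$ system.

In this paper we show that the sum rules supply the missing coefficients. Let
$d_J$ and $t_J$ be the axial couplings for $J\to J$ and $J\to J+1$, normalized
to a common large-$N_c$ value $g\sim N_c$. We find
\begin{equation}
d_J^2=g^2+b\,J(J+1)+{\cal O}(N_c^{-2}),\qquad
t_J^2=g^2-a\,(J+1)^2+{\cal O}(N_c^{-2}),
\label{eq:main}
\end{equation}
where $a$ and $b$ are explicit dispersive integrals for a {\em nucleon}
target. The undetermined part of every ratio thus drops from $1/N_c^2$ to
$1/N_c^4$. The same $a$ and $b$ fix the $1/N_c^2$ correction for the $\Lambda$
and $\Sigma$ baryons with one strange or heavy quark, which leads to
\begin{equation}
5g_{\Delta\Delta}^2-4g_{N\Delta}^2-g_{NN}^2
=9\left(g_{\Sigma\Sigma}^2-g_{\Sigma\Lambda}^2\right)+{\cal O}(1/N_c).
\label{eq:five}
\end{equation}
Each term is of order $N_c^2$, hence the relative error is $1/N_c^3$. Both
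results hold for magnetic couplings as well.

Our derivation has two ingredients: 1) an exact reduction of the sum rules to
a recursion along the tower, in which the helicity and the off-diagonal
elements are retained, and 2) the $N_c$ counting of the whole background
matrix, carried two orders beyond its first nonvanishing term.

The matrix form of the sum rules is due to Gilman and Harari and to Weinberg
\cite{GH,W69}. Weinberg recovered the quark-model couplings by saturating it
with the tower \cite{W94}; see also Ref.~\cite{Beane}. The background is as
large as the equal-time commutator, and must be kept in order to obtain the
$1/N_c^2$ terms. Its leading cancellation was discussed in
Refs.~\cite{WKR,WB,CL}, and the subleading pion-baryon amplitudes were
classified in Ref.~\cite{CDNL}. The two-parameter {\em form} of
Eq.~(\ref{eq:main}) agrees with the operator expansion; what we add is the
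determination of the parameters. Equation~(\ref{eq:five}) could also be
extracted from the operator bases of Refs.~\cite{DJM2,LM}, but we have not
found it stated. For comparison, the isovector relations of Ref.~\cite{JM},
which likewise need no flavor $SU(3)$, have relative errors $1/N_c^2$.

We also find how light the pion may be. It is known that the chiral and
large-$N_c$ limits do not commute \cite{CB,Cohen}. One-loop expressions for
the currents are available \cite{FHJM,CG,FG,FM}, and Ref.~\cite{CG} noted that
the axial couplings split at relative order $1/N_c$ when $m_\pi\sim1/N_c$. We
reduce the loops to closed forms valid for all spins, and locate the boundary
between the two regimes.

Section~\ref{se:large} states the known results which we use. In
Sec.~\ref{se:AW} we solve the AW sum rules, taking the counting of the
background for granted. That counting is derived in Sec.~\ref{se:count}.
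Magnetic couplings are treated in Sec.~\ref{se:CR} and light pions in
Sec.~\ref{se:other}. We conclude in Sec.~\ref{se:conclusion}. The counting
rules are collected in Table~\ref{tab:nc}.

\section{Large-$N_c$ consistency conditions}
\label{se:large}

We assume isospin symmetry and keep all spins fixed as $N_c\to\infty$. Until
Sec.~\ref{se:other} the pion mass is fixed as well, so the tower states under
consideration are stable.

The first set of conditions \cite{GS,DM} states that at leading order the
current $\bar q\gamma^i\gamma_5(\tau^a/2)q$ acts on the tower as $gD^{ia}$.
The nine operators $D^{ia}$ commute and form an orthogonal matrix, with
$J^iD^{ia}=I^a$. On the nucleon $D^{ia}=\sigma^i\tau^a/3$. The second set says
that the $1/N_c$ correction only changes $g$. The third set extends both
statements to the isovector magnetic moment \cite{DM,WB,JM}.

We shall use the operator expansion in its Skyrme representation
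\cite{DJM1,DJM2}, which applies also to scattering amplitudes \cite{KM,CDNL}.
Let $Q$ be a quark current, or a connected two-current amplitude such as
$F_\pi^2$ times the pion-baryon amplitude. Between tower states
\begin{equation}
Q=N_c\sum_{k\ge0}N_c^{-k}\,Q_k(J,D),
\label{eq:op}
\end{equation}
where $Q_k$ is a polynomial of degree $k$ in $J^i$, with coefficients of order
$N_c^0$. The expansion covers baryons with one {\em spectator} quark of a
third flavor and of any fixed mass. In that case $J=I=0,1,\ldots$ refers to
the $u$ and $d$ quarks, and $k$ is the total degree in $J^i$, the spectator
spin $S^i$, and the number of spectators $N_s$.

As in Ref.~\cite{WB}, we assume that the sum rules need no subtractions and
that the $N_c$ counting may be done under the dispersive integrals.

\section{Adler-Weisberger sum rules for the tower}
\label{se:AW}

Let $X^a$ be the axial charges at infinite momentum along the axis 3. They
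conserve the helicity $\lambda$. The AW sum rules for all targets and
transitions read \cite{GH,W69}
\begin{equation}
[X^a,X^b]=i\epsilon^{abc}I^c .
\label{eq:algebra}
\end{equation}
The invariant amplitude for the absorption of a zero-mass pion is, up to a
phase, $(M_f^2-M_i^2)X^a_{fi}/F_\pi$, with $F_\pi\simeq93$~MeV. By a zero-mass
pion we mean the divergence of the axial current at $q^2=0$. With this
definition the sum rules have no quark-mass corrections \cite{Adler}.

We take Eq.~(\ref{eq:algebra}) between tower states, and denote the
contribution of intermediate states outside the tower, the {\em background},
by $i\epsilon^{abc}B^c$. From now on $\bm X$ is the isovector of charges
restricted to the tower. Then
\begin{equation}
\bm X\times\bm X=i\bm C,\qquad \bm C=\bm I-\bm B .
\label{eq:tower}
\end{equation}

Put $n^a=D^{3a}$, and split $\bm n=\bm n_0+\bm n_++\bm n_-$ into the parts
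which preserve, raise and lower $J$. Since $\bm n\cdot\bm I=\lambda$, we have
$\bm n_0=\lambda\bm I/[J(J+1)]$. By the Wigner-Eckart theorem the blocks of
$\bm X$ and $\bm C$ are
\begin{align}
\bm X_{J,J}&=d_J\,\bm n_0, & \bm X_{J+1,J}&=t_J(\lambda)\,\bm n_+,
\nonumber\\
\bm C_{J,J}&=c_J(\lambda)\,\bm I, & \bm C_{J+1,J}&=e_J(\lambda)\,\bm n_+ .
\label{eq:blocks}
\end{align}
The coupling $d_J$ does not depend on $\lambda$, because the forward matrix
element of the axial current is proportional to the spin. Time reversal makes
the couplings real, and at leading order they all equal $g>0$. We write
$g_{NN}=d_{1/2}$, $g_{N\Delta}=t_{1/2}$ and $g_{\Delta\Delta}=d_{3/2}$. In the
notation of Ref.~\cite{WB}, $g_A=\frac23g_{NN}$ and
$g_A^*=\frac23g_{N\Delta}$. These definitions matter, since a factor such as
$M_\Delta/M_N$ would change the $1/N_c^2$ terms.

Equation~(\ref{eq:tower}) can be reduced by the method used to construct the
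representations of $SO(4)$. Any isovector $\bm V$ satisfies
$\bm I\times\bm V+\bm V\times\bm I=2i\bm V$ and
$[\bm I^2,\bm V]=i(\bm V\times\bm I-\bm I\times\bm V)$. On a state of spin $J$
this gives
\begin{equation}
\bm n_+\times\bm I=-iJ\bm n_+,\qquad
\bm I\times\bm n_+=i(J+2)\bm n_+,\qquad
\bm n_-\times\bm I=i(J+1)\bm n_- .
\label{eq:cross}
\end{equation}
The scalars $p_0=\bm n_0^2$ and $p_\pm=\bm n_\mp\cdot\bm n_\pm$ are squared
Clebsch-Gordan coefficients,
\begin{equation}
p_0=\frac{\lambda^2}{J(J+1)},\qquad
p_+=\frac{(J+1)^2-\lambda^2}{(J+1)(2J+1)},\qquad
p_-=\frac{J^2-\lambda^2}{J(2J+1)} .
\end{equation}
We take the scalar product of the diagonal block of Eq.~(\ref{eq:tower}) with
$\bm I$ and use Eq.~(\ref{eq:cross}). The result is
\begin{equation}
\frac{p_0\,d_J^2}{J(J+1)}+\frac{p_-\,t_{J-1}^2(\lambda)}{J}
-\frac{p_+\,t_J^2(\lambda)}{J+1}=c_J(\lambda).
\label{eq:diag}
\end{equation}
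The block $J\to J+1$ of $\bm X\times\bm X$ is
$t_J(d_{J+1}\,\bm n_0\times\bm n_++d_J\,\bm n_+\times\bm n_0)$. With
Eq.~(\ref{eq:cross}) it yields
\begin{equation}
\lambda\,t_J(\lambda)\,(d_{J+1}-d_J)=(J+1)\,e_J(\lambda).
\label{eq:off}
\end{equation}
These equations are exact. Since $p_+>0$, the first determines
$t_J(\lambda)$, and the second then determines $d_{J+1}$. All couplings
therefore follow from $g_A$ and the background.

As it stands, the recursion needs scattering data for every member of the
tower. In Sec.~\ref{se:light} we shall show that
\begin{equation}
\bm C=a\,\bm I+b\,\lambda\,\bm n+{\cal O}(N_c^{-2}),
\qquad a,b={\cal O}(N_c^0).
\label{eq:C}
\end{equation}
Let us first draw the consequences. To this accuracy $c_J=a+bp_0$ and
$e_J=b\lambda$, so both constants can be read off from the lowest elements.
The diagonal proton element of $\bm C$ gives
\begin{equation}
a+\frac b3=1-\frac{2F_\pi^2}{\pi}\int\frac{d\omega}{\omega}
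\left(\sigma_{\pi^-p}-\sigma_{\pi^+p}\right)_{\rm background},
\label{eq:a}
\end{equation}
where $\omega$ is the laboratory energy. For the transition we take
$\lambda=1/2$ and the phase for which
$\langle\Delta^+|n^3|p\rangle=\sqrt2/3$. Then
\begin{equation}
b=\frac{3\sqrt2F_\pi^2}{\pi}\int ds\,
\frac{\left({\cal A}_{\pi^+p\to\pi^+\Delta^+}
-{\cal A}_{\pi^-p\to\pi^-\Delta^+}\right)_{\rm background}}
{(s-M_N^2)(s-M_\Delta^2)} .
\label{eq:b}
\end{equation}
Here ${\cal A}$ is the absorptive part of the forward amplitude, normalized so
that ${\cal A}=(s-M^2)\sigma$ for elastic scattering.

We now prove Eq.~(\ref{eq:main}) by induction on $J$. The definition
$g^2=d_{1/2}^2-3b/4$ makes it true for $d_{1/2}$. Suppose that it holds for
$d_J$ and $t_{J-1}$. The identities
\begin{equation}
\frac{p_0}{J(J+1)}+\frac{p_-}{J}-\frac{p_+}{J+1}=0,\qquad
(J+1)p_+-Jp_-=1
\label{eq:ident}
\end{equation}
show that the expressions (\ref{eq:main}) turn the left-hand side of
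Eq.~(\ref{eq:diag}) into $a+bp_0$. That equation is linear in the squared
couplings, with coefficients independent of $N_c$. Hence it forces
$t_J^2(\lambda)=g^2-a(J+1)^2+{\cal O}(N_c^{-2})$ for every $\lambda$. Next,
Eq.~(\ref{eq:off}) at $\lambda=1/2$ gives
$d_{J+1}-d_J=b(J+1)/t_J+{\cal O}(N_c^{-3})$. Multiplying by
$d_{J+1}+d_J=2t_J+{\cal O}(1/N_c)$ we obtain
\begin{equation}
d_{J+1}^2-d_J^2=2b(J+1)+{\cal O}(N_c^{-2}),
\end{equation}
which completes the induction.

In terms of ratios, for every $J$,
\begin{align}
\frac{d_J}{g_{NN}}&=1+\frac{2b}{9g_A^2}\left[J(J+1)-\frac34\right]
+{\cal O}(N_c^{-4}),\nonumber\\
\frac{t_J}{g_{NN}}&=1-\frac{2}{9g_A^2}\left[a(J+1)^2+\frac{3b}{4}\right]
+{\cal O}(N_c^{-4}).
\label{eq:ratios}
\end{align}
The constants $a$, $b$ and $g_A$ are taken at the given $N_c$, so these
formulas contain the $1/N_c^2$ and the $1/N_c^3$ terms. As a check, a
vanishing background means $a=1$, $b=0$. With $g=(N_c+2)/2$,
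Eq.~(\ref{eq:main}) then gives the quark-model couplings exactly, including
the zero of $t_J$ at $J=N_c/2$.

We turn to baryons with a spectator. A bar denotes one half of the trace over
the spectator spin, and the couplings $\bar d_J$, $\bar t_J$ of $\bar{\bm X}$
are defined by Eq.~(\ref{eq:blocks}), now with integer $J$. We set
$g_{\Sigma\Lambda}=\bar t_0$ and $g_{\Sigma\Sigma}=\bar d_1$. They are spin
averages of the couplings among $\Lambda$, $\Sigma$ and $\Sigma^*$; if
heavy-quark spin symmetry holds, the averaging is trivial. In
Sec.~\ref{se:spect} we shall show that
\begin{equation}
\bar{\bm X}\times\bar{\bm X}=i(a\bm I+b\lambda\bm n)+{\cal O}(1/N_c),\qquad
\bar t_1(1)-\bar t_1(0)={\cal O}(N_c^{-3}),
\label{eq:Cbar}
\end{equation}
with the {\em same} $a$ and $b$. For $J=1$ and $\lambda=0,1$,
Eq.~(\ref{eq:diag}) reads
\begin{equation}
\bar t_0^{\,2}-\bar t_1^{\,2}(0)=3a+{\cal O}(1/N_c),\qquad
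\bar d_1^{\,2}-\bar t_1^{\,2}(1)=4a+2b+{\cal O}(1/N_c).
\end{equation}
The coupling to $J=2$ drops out of the difference, and we are left with
\begin{equation}
g_{\Sigma\Sigma}^2-g_{\Sigma\Lambda}^2=a+2b+{\cal O}(1/N_c).
\label{eq:sigma}
\end{equation}
By Eq.~(\ref{eq:op}) we have $g_{\Sigma\Lambda}=g+{\cal O}(N_c^0)$, and so
\begin{equation}
\frac{g_{\Sigma\Sigma}}{g_{\Sigma\Lambda}}
=1+\frac{2(a+2b)}{9g_A^2}+{\cal O}(N_c^{-3}).
\label{eq:sigmaratio}
\end{equation}
Thus pion scattering on the nucleon fixes the $1/N_c^2$ correction for strange
and heavy baryons.

Finally, Eq.~(\ref{eq:main}) gives
\begin{equation}
5g_{\Delta\Delta}^2-4g_{N\Delta}^2-g_{NN}^2
=\frac{75}{4}b+9a-\frac34b+{\cal O}(N_c^{-2})=9(a+2b)+{\cal O}(N_c^{-2}).
\end{equation}
Comparison with Eq.~(\ref{eq:sigma}) proves Eq.~(\ref{eq:five}). In the quark
model at $N_c=3$ one has $g_{NN}=g_{\Delta\Delta}=5/2$, $g_{N\Delta}=2$,
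$g_{\Sigma\Sigma}=2$ and $g_{\Sigma\Lambda}=\sqrt3$, and both sides equal 9.

\section{$N_c$ counting of the background}
\label{se:count}

It remains to establish Eqs.~(\ref{eq:C}) and (\ref{eq:Cbar}). The first
sharpens the estimate $\sigma^{(-)}_{\rm background}\sim1/N_c$ of
Ref.~\cite{WB}, which amounts to $a+b/3={\cal O}(N_c^0)$.

\subsection{Nonstrange baryons}
\label{se:light}

The operator $\bm B$ is a dispersive integral of a two-current amplitude, so
$\bm C$ has the expansion (\ref{eq:op}). Since $D$ is orthogonal, every
isovector built from $J$ and $D$ reduces to the form $f^i(J)D^{ia}$. We may
order each term symmetrically. A change of ordering lowers the degree in $J$
and only adds a subleading piece to the coefficient of an earlier term.

The operator $\bm C$ commutes with rotations about the axis 3. It is also even
under reflections in planes containing this axis, because $\bm X$ is odd. All
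tower states have the same parity, so such a reflection acts on them as a
rotation by $\pi$ about a transverse axis. The vector polynomial $f$ must
therefore be covariant under rotations about $\hat z$ and under rotations
which reverse $\hat z$. The possibilities of low degree are
\begin{equation}
k=0:\ \text{none},\qquad
k=1:\ \vec J,\ \ J^3\hat z,\qquad
k=2:\ J^3\,\hat z\times\vec J .
\label{eq:list}
\end{equation}
Indeed, axial symmetry allows the vectors $\hat z$, $\vec J$ and
$\hat z\times\vec J$, multiplied by polynomials in $J^3$ and $\vec J^{\,2}$.
The reversal requires an even number of factors of $\hat z$.

The absence of a term with $k=0$ is the cancellation found in
Ref.~\cite{WB}. The terms with $k=1$ are $\bm I$ and $\lambda\bm n$, with
coefficients of order $N_c^0$. The term with $k=2$ is proportional to the
hermitian operator $i\lambda[\vec J^{\,2},\bm n]$. It would give $e_J$ an
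imaginary part, whereas time reversal makes the left-hand side of
Eq.~(\ref{eq:off}) real. Hence it is absent. The remaining terms have $k\ge3$
and are ${\cal O}(N_c^{-2})$. This proves Eq.~(\ref{eq:C}).

\subsection{Baryons with a spectator quark}
\label{se:spect}

The operator $\bar{\bm C}$ has the symmetries used above, so it too contains
no term of degree zero in $J$. In Eq.~(\ref{eq:op}), a term with a factor of
$J$ and a further factor of $S$ or $N_s$ has $k\ge2$, and is
${\cal O}(1/N_c)$. The terms without $S$ or $N_s$ are those of the nonstrange
tower. Therefore $\bar{\bm C}=a\bm I+b\lambda\bm n+{\cal O}(1/N_c)$.

Next we write $X^a=\bar X^a+S^kY^{ka}$, where $Y$ does not act on the
spectator spin. Averaging gives
\begin{equation}
\overline{[X^a,X^b]}=[\bar X^a,\bar X^b]+\tfrac14\,[Y^{ka},Y^{kb}] .
\end{equation}
By Eq.~(\ref{eq:op}), $Y$ is a function of $D$ of order $N_c^0$, plus terms of
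order $1/N_c$. Functions of $D$ commute, so the last commutator is
${\cal O}(1/N_c)$. This proves the first part of Eq.~(\ref{eq:Cbar}).

Since $\bar{\bm X}$ is odd under the reflection, it contains only spin tensors
of odd rank. Rank one gives a coupling $\bar t_1$ independent of $\lambda$.
The only other possibility for $1\to2$ is rank three, and it is suppressed
twice. First, an isovector of rank three needs two spin operators besides $D$,
which costs $N_c^{-2}$. Second, the current supplies only one vector index, so
the other two must come from the momentum transfer. At $q^2=0$ the magnitude
of the three-momentum transfer is set by the mass splitting, which costs
another $N_c^{-2}$. The rank-three part is thus ${\cal O}(N_c^{-3})$, which
completes the proof of Eq.~(\ref{eq:Cbar}).

\section{Cabibbo-Radicati sum rules for the tower}
\label{se:CR}

Let $\rho^a(x_\perp)$ be the isovector charge density at infinite momentum,
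with $x_\perp$ measured from the transverse center of momentum. Its moments
$O^a=\int d^2x\,x_1\rho^a$ and $R^a=\int d^2x\,x_1^2\rho^a$ obey \cite{CR,DG}
\begin{equation}
[O^a,O^b]=i\epsilon^{abc}R^c .
\label{eq:CR}
\end{equation}
The amplitude for absorbing a real isovector photon polarized along the axis 1
is, up to a phase, $e(M_f^2-M_i^2)O^a_{fi}$. We separate the background as
before, and obtain $\bm O\times\bm O=i(\bm R-\bm B_M)$ on the tower.

There are two complications. The operator $\bm O$ changes the helicity. It
also contains an $E2$ part, which is of order $1/N_c^2$ relative to $M1$
\cite{JJM}, so their interference is as large as the effect we seek. Both
difficulties disappear if the rest-frame spin is quantized along the
{\em magnetic field} of the photon, which is the axis 2. In this section
$\lambda$ is the spin projection on that axis, and $n^a=D^{2a}$.

We write $\bm O=\bm O_0+\bm O'$, where $\bm O_0$ conserves $\lambda$ and
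$\bm O'$ changes it. The $M1$ operator lies entirely in $\bm O_0$. The $E2$
operator is the 13 component of a symmetric tensor, which changes $\lambda$ by
$\pm2$, and it is ${\cal O}(1/N_c)$. Multipoles of rank three and higher are
${\cal O}(N_c^{-3})$, by the argument of Sec.~\ref{se:spect}. The
$\lambda$-conserving part of the sum rule contains no interference of
$\bm O_0$ with $\bm O'$, and reads
\begin{equation}
\bm O_0\times\bm O_0=i\bm C_M+{\cal O}(N_c^{-2}),
\label{eq:CR2}
\end{equation}
where $\bm C_M$ is the $\lambda$-conserving part of $\bm R-\bm B_M$.

By construction $\bm C_M$ commutes with rotations about the axis 2. It is even
under the reflection $x_1\to-x_1$, which acts on the tower as a rotation
reversing that axis. The classification (\ref{eq:list}) applies again, and
$\bm C_M=a_M\bm I+b_M\lambda\bm n+{\cal O}(N_c^{-2})$. The lowest matrix
elements give
\begin{align}
a_M+\frac{b_M}{3}&=\frac{\langle r_1^2\rangle_p-\langle r_1^2\rangle_n}{3}
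-\frac{2}{\pi e^2}\int\frac{d\omega}{\omega}
\left(2\sigma^{I=1}_{1/2}-\sigma^{I=1}_{3/2}\right)_{\rm background},
\label{eq:aM}\\
b_M&=3\sqrt2\,\langle\Delta^+|R^3|p\rangle
+\frac{3\sqrt2}{\pi e^2}\int ds\,
\frac{({\cal A}_+-{\cal A}_-)_{\rm background}}{(s-M_N^2)(s-M_\Delta^2)} .
\label{eq:bM}
\end{align}
Here $r_1$ is the Dirac radius, and the subscripts of the cross sections give
the total isospin. The ${\cal A}_\pm$ are the forward $p\to\Delta^+$
absorptive parts for isovector photons of charge $\pm1$, and $\lambda=1/2$ in
Eq.~(\ref{eq:bM}).

We define the couplings $\mu_{JJ'}$ from $\bm O_0$ as in
Eq.~(\ref{eq:blocks}), and choose the overall sign of $\bm O$ so that they are
positive. The induction of Sec.~\ref{se:AW} gives
\begin{equation}
\mu_{JJ}^2=\mu^2+b_MJ(J+1)+{\cal O}(N_c^{-2}),\qquad
\mu_{J,J+1}^2=\mu^2-a_M(J+1)^2+{\cal O}(N_c^{-2}).
\label{eq:mu}
\end{equation}
The arguments of Sec.~\ref{se:spect} are unchanged, so
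$\mu_{\Sigma\Sigma}^2-\mu_{\Sigma\Lambda}^2=a_M+2b_M+{\cal O}(1/N_c)$, and
\begin{equation}
5\mu_{\Delta\Delta}^2-4\mu_{N\Delta}^2-\mu_{NN}^2
=9\left(\mu_{\Sigma\Sigma}^2-\mu_{\Sigma\Lambda}^2\right)+{\cal O}(1/N_c).
\label{eq:fivemu}
\end{equation}

The diagonal elements of $\bm O$ are anomalous moments in units of $e$,
measured from the gyromagnetic ratio 2. Passing to full moments adds
$J(J+1)/M_J$ to $\mu_{JJ}$. To the stated accuracy this shifts $b_M$ by
$2\mu/M_N$ in both towers, and Eq.~(\ref{eq:fivemu}) is unaffected. For full
moments $\mu_{NN}=\frac32(\mu_p-\mu_n)$ and
$\mu_{\Delta\Delta}=\frac56(\mu_{\Delta^{++}}-\mu_{\Delta^-})$.

\section{Other results: light pions}
\label{se:other}

We now let $m_\pi$ become small, and consider the nonstrange tower. The
statements of this section hold order by order in chiral perturbation theory,
away from decay thresholds, and the error terms are given up to logarithms.
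For unstable states the couplings are the residues at the complex poles, which
corresponds to $\omega\to\omega-i0$ in the denominators below.

At leading order the energies are $E_J=\eta J(J+1)/2$, and the interaction is
$(g/F_\pi)D^{ia}\partial_i\pi^a$. We introduce
\begin{equation}
\delta=M_\Delta-M_N=\tfrac32\eta,\qquad
\kappa=\frac{3g_A^2}{16\pi^2F_\pi^2}\sim N_c,\qquad
k=\sqrt{\omega^2-m_\pi^2}.
\end{equation}
One pion loop \cite{FHJM,CG} multiplies the $J\to J'$ element of $D$ by
$1+x_{JJ'}$, where
\begin{align}
x_{JJ'}&=-\frac\kappa2\int_{m_\pi}^\Lambda d\omega\,k^3\sum_{r,r'}w_{rr'}
\left(\frac1{\omega+E_r-E_J}-\frac1{\omega+E_{r'}-E_{J'}}\right)^2,
\nonumber\\
w_{rr'}&=(2r+1)(2r'+1)
\begin{Bmatrix}J'&J&1\\ r&r'&1\end{Bmatrix}^2 .
\label{eq:x}
\end{align}
The cross term is the vertex graph, in which spin and isospin each supply one
$6j$ symbol. The squares are the wave-function graphs, since
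$\sum_{r'}w_{rr'}=(2r+1)/(2J+1)$. We define
\begin{equation}
K(p,q)=\kappa\eta^2\int_{m_\pi}^\Lambda
\frac{k^3\,d\omega}{(\omega+p\eta)^2(\omega+q\eta)^2}
\end{equation}
and put $l=J+1$. Inserting the $6j$ symbols, we find
\begin{align}
x_{JJ}&=-\frac{2J+3}{2J+1}K(0,J+1)-\frac{2J-1}{2J+1}K(0,-J),
\label{eq:xd}\\
x_{J,J+1}&=-\frac12\Big[\frac{2l-3}{2l-1}K(1-l,-l)+K(0,-l)
+\frac{4}{4l^2-1}K(l,-l)\nonumber\\
&\hspace{3.5em}+K(l,0)+\frac{2l+3}{2l+1}K(l,l+1)\Big].
\label{eq:xt}
\end{align}
The five terms come from $(r,r')=(J-1,J)$, $(J,J)$, $(J+1,J)$, $(J+1,J+1)$ and
$(J+1,J+2)$. For $\omega\gg\eta$ the integrands of both expressions expand as
\begin{equation}
\frac{\kappa\eta^2k^3}{\omega^4}
\left[-2+\frac{6\eta}{\omega}-(9+\nu)\frac{\eta^2}{\omega^2}+\ldots\right],
\qquad
\nu=\begin{cases}6J(J+1), & J'=J,\\ 13(J+1)^2, & J'=J+1.\end{cases}
\label{eq:xexp}
\end{equation}
The first two terms are independent of the spins, so the cutoff $\Lambda$
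drops out of all ratios.

The magnetic couplings acquire the same factor $1+x_{JJ'}$. They also get an
additive term from the graph in which the photon hits the pion,
\begin{align}
y_{JJ'}&=3\kappa\sum_r u_r\int_0^1dz\int_{m_\pi}^\Lambda
\frac{k\,d\omega}{\omega+\epsilon_r(z)},\nonumber\\
\epsilon_r(z)&=E_r-zE_J-(1-z)E_{J'},\qquad
u_r=3(2r+1)\begin{Bmatrix}1&1&1\\ J&J'&r\end{Bmatrix}^2 .
\label{eq:y}
\end{align}
To obtain this form, combine the two pion propagators with a Feynman parameter
$z$. At $q^2=0$ the pion mass is unchanged, and the shift of the loop momentum
turns the baryon energy into $\epsilon_r(z)$. The $M1$ part of the numerator
is antisymmetric in the two spin indices and independent of $z$. What remains
is the static loop, which is proportional to the derivative of
$\int d\omega\,k^3/(\omega+\epsilon_r)$ with respect to $m_\pi^2$. The
normalization is fixed by the term $r=J=J'=1/2$, whose nonanalytic part must
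be $-\pi\kappa m_\pi$ \cite{CP}.

For $J'=J$ the weights are
\begin{equation}
u_{J-1}=\frac{(J+1)(2J-1)}{2J(2J+1)},\qquad
u_J=\frac1{2J(J+1)},\qquad
u_{J+1}=\frac{J(2J+3)}{2(J+1)(2J+1)} .
\end{equation}
For $J'=J+1$ they are $u_J=J/(2l)$ and $u_{J+1}=(J+2)/(2l)$. Averaging over
$r$ and $z$ gives $\langle1\rangle=1$ and $\langle\epsilon\rangle=\eta/2$ in
both cases, so the differences of the $y$'s are finite. The next moment is
\begin{equation}
\langle\epsilon^2\rangle=
\begin{cases}\eta^2J(J+1), & J'=J,\\ \eta^2(J+1)^2/3, & J'=J+1.\end{cases}
\label{eq:moment}
\end{equation}
Equations~(\ref{eq:xexp}) and (\ref{eq:moment}) have just the spin dependence
required by Eqs.~(\ref{eq:main}) and (\ref{eq:mu}), which is an independent
check.

The remaining graphs can be bounded uniformly in $m_\pi$. In the counting
$m_\pi\sim\delta\sim1/N_c$ \cite{CG,FG}, the correction of order $j$ to a
ratio is $N_c^{-j}\Phi_j(m_\pi/\delta)$, and $j=1$ consists of the loops
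above. For $m_\pi\gg\delta$ it expands in monomials $m_\pi^{j-h}N_c^{-h}$.
Those with different $j$ cannot cancel, and the results at fixed $m_\pi$
require $h\ge2$. Every term with $j\ge2$ is therefore of order
$N_c^{-2}(m_\pi+\delta)^{j-2}$ or smaller. Hence, all the way down to
$m_\pi=0$,
\begin{align}
\frac{g_{JJ'}}{g_{NN}}&=1+x_{JJ'}-x_{NN}+{\cal O}(N_c^{-2}),\nonumber\\
\frac{\mu_{JJ'}}{\mu_{NN}}&=\frac{g_{JJ'}}{g_{NN}}
+\frac{y_{JJ'}-y_{NN}}{\mu_{NN}}+{\cal O}(N_c^{-2}),
\label{eq:uniform}
\end{align}
where $g_{JJ}=d_J$ and $g_{J,J+1}=t_J$.

Let us first take $N_c\to\infty$ and then make $m_\pi$ small. The spin
dependence in Eq.~(\ref{eq:xexp}) starts at $\kappa\eta^4\sim N_c^{-3}$. The
large-$N_c$ values of $a$ and $b$ thus contain no inverse power of $m_\pi$.
The magnetic constants do. With $\int d\omega\,k/\omega^3=\pi/(4m_\pi)$,
Eq.~(\ref{eq:moment}) gives
\begin{equation}
b_M=\frac{2\pi\kappa\mu\delta^2}{3m_\pi}+{\cal O}(m_\pi^0),\qquad
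a_M=-\frac{2\pi\kappa\mu\delta^2}{9m_\pi}+{\cal O}(m_\pi^0).
\label{eq:abchiral}
\end{equation}
The singularity cancels in $a_M+b_M/3$, and hence in
$\mu_{N\Delta}/\mu_{NN}$. It survives in the moment of the $\Delta$:
\begin{equation}
\mu_{\Delta^{++}}-\mu_{\Delta^-}-\frac95(\mu_p-\mu_n)
=\frac{9g_A^2\delta^2}{40\pi F_\pi^2m_\pi}+{\cal O}(m_\pi^0/N_c).
\label{eq:muDelta}
\end{equation}
For light enough pions the $1/N_c^2$ correction to this ratio is therefore
nonzero and positive.

Now consider the two ratios studied in Ref.~\cite{WB}. From
Eqs.~(\ref{eq:xd}) and (\ref{eq:xt}),
\begin{equation}
x_{N\Delta}-x_{NN}=\tfrac32K(0,\tfrac32)-\tfrac12K(0,-\tfrac32)
-\tfrac14K(\tfrac32,-\tfrac32)-\tfrac34K(\tfrac32,\tfrac52).
\label{eq:xND}
\end{equation}
For $m_\pi\gg\delta$ we use Eq.~(\ref{eq:xexp}) and
$\int d\omega\,k^3/\omega^6=1/(5m_\pi^2)$. For $m_\pi=0$, partial fractions
show that the four values of $K/(\kappa\eta^2)-\ln(\Lambda/\delta)$ are $-1$,
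$-1+i\pi$, $(-1+i\pi)/2$ and $-\frac{17}2+\frac{25}2\ln\frac53$. Therefore
\begin{equation}
x_{N\Delta}-x_{NN}\to
\begin{cases}
-\dfrac{44}{45}\,\dfrac{\kappa\delta^4}{m_\pi^2}, & m_\pi\gg\delta,\\[2ex]
\kappa\delta^2\left(\dfrac{22}{9}-\dfrac{25}{6}\ln\dfrac53
-\dfrac{5\pi i}{18}\right), & m_\pi=0 .
\end{cases}
\label{eq:xlim}
\end{equation}
In the magnetic case $\langle\epsilon^3\rangle$ equals $\delta^3/6$ for
$N\Delta$ and $\delta^3/3$ for $NN$, while
$\int d\omega\,k/\omega^4=1/(3m_\pi^2)$. At $m_\pi=0$ the $\omega$ integral in
Eq.~(\ref{eq:y}) is $\Lambda+\epsilon\ln(\epsilon/\Lambda)$. This gives
\begin{equation}
y_{N\Delta}-y_{NN}\to
\begin{cases}
\kappa\delta^3/(6m_\pi^2), & m_\pi\gg\delta,\\
\kappa\delta\,(-1/2+i\pi/4), & m_\pi=0 .
\end{cases}
\label{eq:ylim}
\end{equation}

Suppose that $m_\pi\propto N_c^{-\gamma}$. For $\gamma\le1/2$ both ratios
equal $1+{\cal O}(N_c^{-2})$. For $1/2<\gamma<1$ the difference $g_A^*/g_A-1$
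is negative and scales as $N_c^{2\gamma-3}$. In the chiral limit it scales as
$1/N_c$. The conclusion of Ref.~\cite{WB} that the two limits may be taken in
either order thus does not extend to the second set of conditions.

The reason can be seen in the sum rule. For $\omega\sim\delta$ the nonresonant
cross sections are of order $N_c^0$, and their isospin-odd part does not
cancel. For example, the Born amplitude in the $P_{33}$ wave is
\begin{equation}
\frac{e^{i\delta_{33}}\sin\delta_{33}}{k^3}=\pi\kappa\,H(\omega),\qquad
H=\frac4{9\omega}+\frac1{18(\omega+\delta)}-\frac1{2(\omega-\delta)} .
\end{equation}
Through Eq.~(\ref{eq:a}) it contributes $-\kappa\int d\omega\,k^3H^2$ to
$g_A^*/g_A$. This reproduces the two terms of Eq.~(\ref{eq:xND}) which are
singular at $\omega=\delta$.

\section{Conclusion}
\label{se:conclusion}

We have used the sum rules to determine the corrections to the large-$N_c$
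consistency conditions, of which only the order and the form were known. Our
results are the following.

\begin{itemize}

\item The AW sum rules reduce exactly to the recursion
(\ref{eq:diag}), (\ref{eq:off}). Its solution (\ref{eq:ratios}) gives all
ratios of axial couplings in the tower, with an error $1/N_c^4$, in terms of
$g_A$ and the two integrals (\ref{eq:a}) and (\ref{eq:b}).

\item With the spin quantized along the magnetic field of the photon, the CR
sum rules have the same solution, Eq.~(\ref{eq:mu}), to the same accuracy.

\item The same constants fix the $1/N_c^2$ corrections for baryons with one
strange or heavy quark. This yields the parameter-free conditions
(\ref{eq:five}) and (\ref{eq:fivemu}), whose relative error is $1/N_c^3$.

\item For light pions the leading parts of the magnetic constants are given by
Eq.~(\ref{eq:abchiral}). The $1/N_c^2$ law for $g_A^*/g_A$ holds down to
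$m_\pi\sim N_c^{-1/2}$. Below this scale it must be replaced by
Eq.~(\ref{eq:uniform}).

\item We have not evaluated the integrals from data. The one for $b$ requires
the forward $\pi N\to\pi\Delta$ amplitude, continued to zero pion mass. The
error estimates $1/N_c^3$ and $1/N_c^4$ refer to fixed quark masses, whereas
in nature $m_\pi<\delta$. A comparison with experiment should therefore
include the light-pion terms.

\end{itemize}

\begin{table}[h]
\caption{$N_c$ counting at fixed quark masses.}
\label{tab:nc}
\begin{ruledtabular}
\begin{tabular}{lll}
quantity & symbol & order\\
\hline
pion decay constant & $F_\pi$ & $N_c^{1/2}$\\
baryon mass & $M_J$ & $N_c$\\
splittings in the tower & $\delta$, $\eta$ & $N_c^{-1}$\\
axial and magnetic couplings & $g$, $\mu$ & $N_c$\\
$E2$ part of $\bm O$ & & $N_c^{-1}$\\
rank-three parts of $\bm X$ and $\bm O$ & & $N_c^{-3}$\\
sum-rule constants & $a$, $b$, $a_M$, $b_M$ & $N_c^0$\\
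pion loop factor & $\kappa$ & $N_c$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{Witten} E. Witten, Nucl. Phys. B {\bf 160}, 57 (1979).

\bibitem{GS} J.-L. Gervais and B. Sakita, Phys. Rev. Lett. {\bf 52}, 87
(1984).

\bibitem{DM} R. Dashen and A. V. Manohar, Phys. Lett. B {\bf 315}, 425 (1993);
{\bf 315}, 438 (1993).

\bibitem{WB} W. Broniowski, Nucl. Phys. A {\bf 580}, 429 (1994),
hep-ph/9402206.

\bibitem{AW} S. L. Adler, Phys. Rev. Lett. {\bf 14}, 1051 (1965);
W. I. Weisberger, Phys. Rev. Lett. {\bf 14}, 1047 (1965).

\bibitem{CR} N. Cabibbo and L. A. Radicati, Phys. Lett. {\bf 19}, 697 (1966).

\bibitem{DJM1} R. Dashen, E. Jenkins, and A. V. Manohar, Phys. Rev. D
{\bf 49}, 4713 (1994), hep-ph/9310379.

\bibitem{DJM2} R. Dashen, E. Jenkins, and A. V. Manohar, Phys. Rev. D
{\bf 51}, 3697 (1995), hep-ph/9411234.

\bibitem{CGO} C. D. Carone, H. Georgi, and S. Osofsky, Phys. Lett. B
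{\bf 322}, 227 (1994).

\bibitem{LMR} M. A. Luty and J. March-Russell, Nucl. Phys. B {\bf 426}, 71
(1994).

\bibitem{JM} E. Jenkins and A. V. Manohar, Phys. Lett. B {\bf 335}, 452
(1994), hep-ph/9405431.

\bibitem{LM} R. F. Lebed and D. R. Martin, hep-ph/0404160.

\bibitem{GH} F. J. Gilman and H. Harari, Phys. Rev. {\bf 165}, 1803 (1968).

\bibitem{W69} S. Weinberg, Phys. Rev. {\bf 177}, 2604 (1969).

\bibitem{W94} S. Weinberg, hep-ph/9412326.

\bibitem{Beane} S. R. Beane, Phys. Rev. D {\bf 59}, 031901 (1999);
S. R. Beane and U. van Kolck, nucl-th/0212039.

\bibitem{WKR} A. Wirzba, M. Kirchbach, and D. O. Riska, hep-ph/9311299.

\bibitem{CL} T. D. Cohen and R. F. Lebed, hep-ph/0608038.

\bibitem{CDNL} T. D. Cohen, D. C. Dakin, A. Nellore, and R. F. Lebed,
hep-ph/0403125.

\bibitem{CB} T. D. Cohen and W. Broniowski, Phys. Lett. B {\bf 292}, 5 (1992).

\bibitem{Cohen} T. D. Cohen, hep-ph/0210278.

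\bibitem{FHJM} R. Flores-Mendieta, C. P. Hofmann, E. Jenkins, and
A. V. Manohar, hep-ph/0001218.

\bibitem{CG} A. Calle Cord\'on and J. L. Goity, arXiv:1210.2364.

\bibitem{FG} I. P. Fernando and J. L. Goity, arXiv:1911.00987.

\bibitem{FM} R. Flores-Mendieta, arXiv:0910.1103;
R. Flores-Mendieta {\em et al.}, arXiv:2109.04195.

\bibitem{KM} D. B. Kaplan and A. V. Manohar, Phys. Rev. C {\bf 56}, 76 (1997).

\bibitem{Adler} S. L. Adler, arXiv:0905.2923.

\bibitem{DG} R. Dashen and M. Gell-Mann, Phys. Rev. Lett. {\bf 17}, 340
(1966).

\bibitem{JJM} E. Jenkins, X. Ji, and A. V. Manohar, hep-ph/0207092.

\bibitem{CP} D. G. Caldi and H. Pagels, Phys. Rev. D {\bf 10}, 3739 (1974).

\end{thebibliography}

\end{document}
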